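\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbi}{\par\smallskip\noindent}

\begin{document}

\title{The memory capacity of the immune network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Parisi's model of the idiotypic network, with $N$ antibodies and symmetric Gaussian couplings, and we prove that its memory capacity is proportional to $N$. There is $\alpha>0$ such that, with probability exponentially close to one, every assignment of values to every set of $\alpha N$ antibodies extends to exponentially many stable states, each of which corrects a finite fraction of errors. The same holds for any positive degree of symmetry of the couplings, and for the Sherrington--Kirkpatrick model in any uniform field.
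\end{abstract}

\section{Introduction}

In the network picture of the immune system (Jerne 1974), antibodies stimulate and suppress one another, and the memory of an antigen may be kept in a stable state of their interaction. Parisi (1990, 1995) proposed a simple model of this mechanism, with random symmetric couplings. Its main feature is an exponentially large number of stable states, which can be computed by the non-rigorous replica method.

A large number of states does not by itself make a memory. An organism does not choose its antigens, so the network must have a stable state for whichever responses happen to be required. An exponentially large family of states could fail this test already for one antibody, which might be absent from all of them.

The purpose of this paper is to prove that the random network passes the test for all demands involving up to $\alpha N$ antibodies. We first recall what is known, then we define the model and state the results. The remaining sections contain the proofs.

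\section{Memory}

Immunisation requires that certain antibodies be produced, and tolerance requires that certain others be silent. We call {\sl prescription} of size $M$ a set of $M$ antibodies together with a required value for each. The {\sl capacity} of a network is the largest $M$ such that every prescription of size $M$ agrees with some stable state.\footnote{The couplings are fixed before the prescription is chosen. In the model of Hopfield (1982) the patterns are instead written into the couplings.}

A counting argument suggests that the capacity is proportional to $N$ (Parisi 1990): there are exponentially many stable states, and one expects a fraction $2^{-M}$ of them to satisfy a given prescription. The closest results that we know are of two types.

\begin{itemize}
\item[a)] {\bf Averages.} In the Sherrington--Kirkpatrick (SK) model at zero field the mean number of stable states is $\exp(a_0N+o(N))$, with $a_0=0.199\ldots$ (Tanaka \& Edwards 1980, Bray \& Moore 1980, De Dominicis et al.\ 1980). This was proved by Addario-Berry et al.\ (2019). Gutfreund et al.\ (1988) computed the mean for partially symmetric couplings. Recently McKenna \& Wu (2026) obtained rigorous formulae for a large class of models, and showed that the mean remains exponential in every uniform field. A large mean gives no lower bound for a typical sample.

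\item[b)] {\bf Typical samples.} Subject to numerically checked hypotheses, Minzer et al.\ (2023) and Dandi et al.\ (2023) found the largest margin of stability that a state can have at zero field. The first paper treats couplings $\pm1$. The second includes Gaussian couplings, but allows $o(N)$ sites to violate the condition.
\end{itemize}

These works do not deal with prescribed values. As far as we know, a linear lower bound on the capacity has not been proved before, either for the immune network or for the SK model.

\section{Models}

The couplings are centred Gaussian variables. We set $J_{ii}=0$, the pairs $(J_{ik},J_{ki})$ with $i<k$ are independent, and for $i\ne k$
\begin{equation}
\E J_{ik}^2=1/N,\qquad \E J_{ik}J_{ki}=\eta/N,\qquad 0\le\eta\le1 .
\end{equation}
The matrix is symmetric when $\eta=1$. A state is a vector $x\in X^N$, and we treat two cases together.
\begin{itemize}
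\item {\bf Model I}, the immune network: $X=\{0,1\}$.
\item {\bf Model II}, the SK model: $X=\{-1,1\}$.
\end{itemize}
We write $x_i=1-b+b\sigma_i$ with $\sigma_i=\pm1$, where $b=1/2$ in model I and $b=1$ in model II. The stimulus on antibody $i$ is
\begin{equation}
h_i(x)=\sum_kJ_{ik}x_k+S ,
\end{equation}
where $S$ is a constant. In one time step every $x_i$ becomes $1$ if $h_i>0$ and takes the other value otherwise.

For $\kappa\ge0$ we put
\begin{equation}
s_i(x)=\sigma_ih_i(x)-\kappa ,
\end{equation}
and we call $x$ {\sl $\kappa$-stable} if $s_i(x)>0$ for all $i$. Stable means $0$-stable.\footnote{A stable state is also an attracting fixed point of the continuous equations $dx_i/dt=f(x_i,h_i)$ of Parisi (1995), when $f(x,h)$ is $-x$ plus the corresponding step function of $h$.} We denote by $Z$ the number of stable states, and by $Z_\kappa(\cP)$ the number of $\kappa$-stable states that agree with a prescription $\cP$.

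An event holds {\sl with overwhelming probability} (w.o.p.) if the probability that it fails is exponentially small in $N$. Throughout, $N$ is sufficiently large.

\begin{theorem}\label{main}
Let $0<\eta\le1$. In model I let $S>-\eta/(2\sqrt\pi)$, which includes every $S\ge0$. In model II let $S$ be arbitrary. There are positive constants $\alpha,\kappa,A,\beta$ such that w.o.p.:
\begin{itemize}
\item[a)] $Z_\kappa(\cP)\ge e^{AN}$ for all prescriptions $\cP$ of size at most $\alpha N$;
\item[b)] every state within Hamming distance $\beta N$ of a $\kappa$-stable state reaches it in at most $1+\log_2N$ steps.
\end{itemize}
Moreover:
\begin{itemize}
\item[c)] for every $\epsilon>0$ there is $\alpha_\epsilon>0$ such that w.o.p.\ $Z_0(\cP)\ge e^{-\epsilon N}Z$ for all $\cP$ of size at most $\alpha_\epsilon N$.
\end{itemize}
\end{theorem}

The empty prescription in a) gives the exponential number of stable states, now for a typical sample.

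The proof has two independent parts. Let $\widetilde Z_{\kappa,\epsilon}$ be the number of {\sl almost stable} states, namely those for which $s_i(x)\le-\epsilon$ at no more than $\epsilon N$ sites.

\begin{proposition}\label{many}
Under the hypotheses of Theorem \ref{main} there are $\kappa>0$ and $A_0>0$ such that, for every fixed $\epsilon>0$, w.o.p.\ $\widetilde Z_{\kappa,\epsilon}\ge e^{A_0N}$.
\end{proposition}

\begin{theorem}\label{transfer}
In either model fix any $S$, $\eta\in[0,1]$, $\kappa\ge0$, $A>0$ and $\epsilon>0$. There are $\alpha,\epsilon_0>0$ such that w.o.p.\ the following implication holds. If $\widetilde Z_{\kappa,\epsilon_0}\ge e^{AN}$, then
\[
Z_\kappa(\cP)\ge e^{-\epsilon N}\,\widetilde Z_{\kappa,\epsilon_0}
\]
for all prescriptions $\cP$ of size at most $\alpha N$.
\end{theorem}

Theorem \ref{transfer} says that in these networks, whatever the parameters, an exponential number of stable states forces a linear capacity.

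Some simple remarks show the limits of Theorem \ref{main}.
\begin{itemize}
\item Some symmetry is needed. If $\eta=0$ and $S=0$, the stimuli of a given state are independent and symmetric, so $\E Z\le1$.
\item Some lower bound on $S$ is needed in model I. A nonzero stable state has $x\cdot Jx+S|x|^2>0$, which is impossible if $S<-\|J\|$.
\item High connectivity is needed. If an antibody interacts with only $d$ others, their values determine its own, and the capacity is at most $d$.
\item In model I with $\eta=1$ and $S=0$ the capacity is w.o.p.\ less than $0.16N$. Indeed, by the result of Addario-Berry et al.\ quoted above, a state with $n$ active antibodies is stable with probability at most $2^{-N}e^{a_0n+o(N)}$. Hence $\E Z\le e^{o(N)}((1+e^{a_0})/2)^N<2^{0.152N}$, while capacity $M$ requires $Z\ge2^M$.
\end{itemize}

We write $\Ent(u)=-u\log u-(1-u)\log(1-u)$. For $u\le1/2$ there are at most $e^{N\Ent(u)}$ sets of at most $uN$ sites. The letter $C$ denotes constants that do not depend on $N$, and $\one$ is the vector with all entries equal to one.

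\section{The role of symmetry}

In this section we show that removing part of the symmetry cannot increase the exponential rate of a smoothed count of the stable states. The method is the Gaussian comparison of Slepian (1962) and Gordon (1985).

We work on the set $\Omega=\{x\in X^N:|x|^2=\rho N\}$. In model II $\rho=1$. In model I the value $\rho\in[1/2,1)$ will be chosen later.

Let $\bar J$ be $J$ with independent centred Gaussian entries of variance $(1+\eta)/N$ added on the diagonal. The process $F^1(x)=\bar Jx$ has covariance
\begin{equation}\label{cov}
\E F^1_i(x)F^1_j(x')=\delta_{ij}\frac{x\cdot x'}N+\eta\,\frac{x'_ix_j}N .
\end{equation}
We need an independent process $F^0$ on $\Omega$ with covariance
\begin{equation}\label{cov0}
\E F^0_i(x)F^0_j(x')=\E F^1_i(x)F^1_j(x')-\eta b^2\,\frac{\sigma'_i\sigma_j}N .
\end{equation}
We construct it in the form $F^0(x)=g(x)+Y(x)\one$, where $Y(x)$ is a scalar.

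Let $G$ be an $N\times N$ matrix of independent centred Gaussians of variance $1/N$. In model II we take $g(x)=Gx$ and $Y=0$.

In model I put $V=4\rho-1\ge1$, and choose $\vartheta\in[0,1]$ with $2\vartheta-\vartheta^2=\eta^2/V$. With further independent standard Gaussians $u\in\mathbb R^N$ and $u_0\in\mathbb R$, we take
\begin{equation}\label{gY}
2g(x)=G\sigma+\sqrt V\,u,\qquad
2Y(x)=\frac{\eta\,u\cdot\sigma}{N\sqrt V}-\frac{\vartheta\,\one\cdot G\sigma}N+\sqrt{\frac\eta N}\,u_0 .
\end{equation}
Let $q=\sigma\cdot\sigma'/N$. The contributions of $G$, $u$ and $u_0$ to the covariance of $2F^0$ are respectively
\[
q\Big(\delta_{ij}-\frac{\eta^2}{VN}\Big),\qquad
V\delta_{ij}+\eta\frac{\sigma'_i+\sigma_j}N+\frac{\eta^2q}{VN},\qquad \frac\eta N .
\]
On $\Omega$ we have $q+V=4x\cdot x'/N$, and $4x'_ix_j=(1+\sigma_i')(1+\sigma_j)$. Adding the three contributions gives (\ref{cov0}).

In both models $g$ has covariance $\delta_{ij}\,x\cdot x'/N$. For $0\le t\le1$ we set
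\begin{equation}\label{Ft}
F^t=\sqrt t\,F^1+\sqrt{1-t}\,F^0=\hat h+\sqrt{1-t}\;Y\one ,\qquad
\hat h=\sqrt t\,F^1+\sqrt{1-t}\,g .
\end{equation}
The process $\hat h$ has the covariance (\ref{cov}) with $\eta$ replaced by $t\eta$.

Fix $\kappa\ge0$ and $\epsilon>0$. Let $\psi$ be a smooth nonincreasing function equal to $1/\epsilon$ on $(-\infty,-\epsilon]$ and to $0$ on $[0,\infty)$. The smoothed count is
\begin{equation}
\Xi_t=\sum_{x\in\Omega}\exp\Big(-\sum_i\psi\big(\sigma_i(F^t_i(x)+S)-\kappa\big)\Big).
\end{equation}

\begin{lemma}\label{compare}
There is $C=C(\psi)$ such that, for all $t\in[0,1]$ and $y>0$,
\[
\E\log\Xi_1\ge\E\log\Xi_t-C,\qquad
\Prob\big(|\log\Xi_t-\E\log\Xi_t|>y\big)\le2e^{-y^2/(CN)} .
\]
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the average over independent states $x,x'$, drawn with probabilities proportional to their terms in $\Xi_t$. Let $\ell_i\ge0$ be the value of $-\psi'$ at site $i$ of $x$, and put $v_i=\sigma_i\ell_i$. Define $v'$ in the same way for $x'$. Gaussian integration by parts and (\ref{cov0}) give
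\[
\frac d{dt}\E\log\Xi_t=\frac{\eta b^2}{2N}\,
\E\Big\langle(v\cdot\sigma)^2-(v\cdot\sigma')(v'\cdot\sigma)-\sum_i\psi''_i\Big\rangle ,
\]
where $\psi_i''$ is the value of $\psi''$ at site $i$. Since $|v\cdot\sigma'|\le\sum_i\ell_i=v\cdot\sigma$, we have
\[
\langle(v\cdot\sigma')(v'\cdot\sigma)\rangle\le\langle v\cdot\sigma\rangle^2\le\langle(v\cdot\sigma)^2\rangle .
\]
The derivative is therefore at least $-\sup|\psi''|$.

For a fixed $x$ the covariance matrix of $F^t(x)$ has bounded norm, and $|v|^2\le CN$. Thus $\log\Xi_t$ is a $C\sqrt N$-Lipschitz function of the underlying standard Gaussians. The second claim is the Gaussian concentration inequality (Boucheron et al.\ 2013, Theorem 5.6).
\end{proof}

\section{Weak symmetry}

We now prove Proposition \ref{many} by a second moment computation at small $t$.

A little symmetry lets each antibody act back on itself through the others, as in the reaction term of Thouless et al.\ (1977). This opens a narrow window of stimuli in which both of its values are stable. We weight the states by a rule that tosses a coin in this window. Because the probabilities of the rule add up to one, we shall not have to determine the overlap between two typical states.

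\subsection*{The parameters}

Let $H$ be a centred Gaussian of variance $\rho$, with density $p$. Given a centre $c$ and a half width $w$, we define a probability $k(\cdot|H)$ on $X$. It selects $1$ if $H>c+w$, the other value if $H<c-w$, and each value with probability $1/2$ in the window $|H-c|\le w$. We put
\begin{equation}\label{chi}
\chi=\frac d{ds}\,\E\sum_{x\in X}x\,k(x|H+s)\Big|_{s=0}=b\,[\,p(c-w)+p(c+w)\,],
\end{equation}
\begin{equation}
\xi=\frac{10w}{9b},\qquad \eta'=\frac\xi\chi,\qquad t=\frac{\eta'}\eta,\qquad
T=-c-(1-b)\xi,\qquad a=\xi\chi .
\end{equation}

In model II we take $c=-S$, so that $T=S$.

In model I we determine $c=c(\rho,w)$ by the condition $\E k(1|H)=\rho$. We then choose $\rho$ so that
\begin{equation}\label{self}
T-\tfrac12(1-t)\eta\chi=S .
\end{equation}
The left side is continuous in $(\rho,w)$. For $w=0$ it equals $-\eta/(2\sqrt\pi)$ at $\rho=1/2$, and it tends to $+\infty$ as $\rho\to1$. Hence for all small $w$ there is a solution in a fixed interval $[1/2,\rho_1]$ with $\rho_1<1$. We round $\rho N$ up to an integer and recompute the other parameters. They change by $o(1)$ as $N\to\infty$, and (\ref{self}) holds up to $o(1)$.

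In both models $c$ remains bounded as $w\to0$. Thus $\xi,\eta',t,a$ are of order $w$, and the probability of the window is $p_w=0.9\,a+o(w)$. Since $0.81\log2>0.56$, for small $w$ we have $t<1/2$ and
\begin{equation}\label{entropy}
2^{-0.9p_wN}\le e^{-0.56aN}.
\end{equation}
We fix such a $w$, subject to one more smallness condition below, and we set $\kappa=w/20$.

The weight of a state $x\in\Omega$ is
\begin{equation}
W(x)=\prod_ik\big(x_i\,|\,\hat h_i(x)-\xi x_i\big)
\end{equation}
if the following two conditions hold, and is zero otherwise:
\begin{itemize}
\item[a)] at least $0.9p_wN$ of the numbers $\hat h_i(x)-\xi x_i$ lie in the window;
\item[b)] $|S+\sqrt{1-t}\,Y(x)-T|\le w/20$.
\end{itemize}
By (\ref{entropy}), $W(x)\le e^{-0.56aN}$.

If $W(x)>0$, then $\sigma_i(\hat h_i-\xi x_i-c)\ge-w$ for all $i$. This is the same as $\sigma_i(\hat h_i+T)\ge b\xi-w=w/9$. Together with b) and (\ref{Ft}), it gives
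\begin{equation}\label{good}
W(x)>0\quad\Longrightarrow\quad\sigma_i(F^t_i(x)+S)>\kappa\ \hbox{ for all }i .
\end{equation}
We now estimate the first two moments of $\cW=\sum_{x\in\Omega}W(x)$.

\subsection*{The first moment}

For a fixed $x$ we can write $\hat h(x)=H+\zeta x$, where now $H$ is a vector of independent Gaussians of variance $\rho$, and $\zeta$ is a Gaussian of variance $\eta'/N$.\footnote{A representation of this kind is also the basis of the computations of McKenna \& Wu (2026).} The variable $\zeta$ comes from $F^1$ alone and is independent of $(H,Y(x))$.

In model I, (\ref{gY}) gives $\E Y(x)g_i(x)=(\eta\sigma_i-\vartheta)/(4N)$. By regression,
\[
\sqrt{1-t}\,Y(x)=\Lambda+R,\qquad
\Lambda=\frac{1-t}{4\rho N}\sum_i(\eta\sigma_i-\vartheta)H_i ,
\]
where $R$ is a centred Gaussian of variance $O(1/N)$, independent of $(H,\zeta)$. In model II we put $\Lambda=R=0$.

We keep only the event $|\zeta-\xi|\le1/N$, $|R|\le w/100$. Since $\xi^2/\eta'=a$, its probability is at least $N^{-C}e^{-aN/2}$. We then use $H+(\zeta-\xi)x$ as the integration variable, and call it $H$ again. On the set $|H|^2\le2N$ this shift changes the density by a bounded factor, and it changes $\Lambda$ by $O(1/N)$.

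After summing over $x$, what remains is a probability for independent pairs $(H_i,x_i)$, in which $H_i$ has density $p$ and $x_i$ is drawn from $k(\cdot|H_i)$. It is at least the probability that $x\in\Omega$ and that
\[
\#\{i:|H_i-c|\le w\}\ge0.9p_wN,\qquad |H|^2\le2N,\qquad |S+\Lambda-T|\le w/50 .
\]

The event $x\in\Omega$ is certain in model II. In model I it has probability at least $1/(N+1)$, because $\rho N$ is the mode of the binomial distribution. The three displayed conditions hold w.o.p.\ by Chernoff's bound. For the last one, in model I, we use $\E\sigma_iH_i=2\rho\chi$, which by (\ref{self}) gives $\E\Lambda=(1-t)\eta\chi/2=T-S+o(1)$. We conclude that
\begin{equation}\label{first}
\E\cW\ge N^{-C}e^{-aN/2}.
\end{equation}

\subsection*{The second moment}

For $x,x'\in\Omega$ let $\Gamma$ be the $2\times2$ matrix with diagonal entries $\rho$ and off-diagonal entries $x\cdot x'/N$. It takes at most $N+1$ values.

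Suppose that $\det\Gamma>0$, and let $(H,H')$ be a centred Gaussian pair with covariance $\Gamma$. For a symmetric $2\times2$ matrix $D$ we define the one-site sum
\[
Q(D)=\sum_{y,y'\in X}\E\,k(y|H+D_{11}y+D_{12}y')\;k(y'|H'+D_{12}y+D_{22}y') .
\]
Since $\sum_yk(y|\cdot)=1$, we have $Q(0)=1$, and the derivative in $D_{12}$ vanishes at $0$. The derivatives in $D_{11}$ and $D_{22}$ are equal to $\chi$, by (\ref{chi}).

Up to reflections, each term of $Q$ is an average of probabilities $\Prob(H>s,H'>s')$. The mixed second derivative of such a probability is the joint density. The two pure second derivatives are bounded by the joint density plus $\sup|p'|$. Taylor's formula therefore gives, with an absolute constant $C_0$,
\begin{equation}\label{taylor}
Q(D)\le1+\chi\tr D+\frac{C_0}{\sqrt{\det\Gamma}}\tr D^2\qquad\hbox{for all }D .
\end{equation}
We distinguish two kinds of pairs.

\medskip\noindent{\sl a) Distant pairs,} with $\sqrt{\det\Gamma}\ge4C_0\eta'$. Take independent copies $(H_i,H_i')$ of the pair above. Take also an independent symmetric $2\times2$ matrix $\zeta$ with density proportional to $\exp(-N\tr\zeta^2/(2\eta'))$. Consider the Gaussian vector
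\begin{equation}\label{aux}
(H+\zeta_{11}x+\zeta_{12}x',\ H'+\zeta_{12}x+\zeta_{22}x')\in\mathbb R^{2N}.
\end{equation}
If $\Sigma$ is the covariance of $(\hat h(x),\hat h(x'))$, a comparison with (\ref{cov}) shows that the covariance of (\ref{aux}) is
\[
\Sigma+\frac{\eta'}{2N}\,\omega\omega^{T},\qquad\omega=(x',-x).
\]
Hence the density of $(\hat h(x),\hat h(x'))$ is at most the density of (\ref{aux}) multiplied by
\[
\Big(1+\frac{\eta'}{2N}\,\omega^T\Sigma^{-1}\omega\Big)^{1/2}.
\]
This factor is bounded uniformly in $N$, since $\Sigma\ge(1-t)\,\Gamma\otimes I$ by (\ref{Ft}).

We now drop the two extra conditions in the definition of $W$. Keeping $\Gamma$ fixed in the law of $(H_i,H'_i)$, we extend the sum to all $x,x'\in X^N$, so that it factorises over the sites. The pairs with a given $\Gamma$ then contribute to $\E\cW^2$ at most $C\,\E\,Q(D)^N$, where $D=\zeta-\xi I$. By (\ref{taylor}) and $\xi=\eta'\chi$,
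\[
\log Q(D)-\frac{\tr\zeta^2}{2\eta'}
\le\chi\tr D+\frac{\tr D^2}{4\eta'}-\frac{2\xi^2+2\xi\tr D+\tr D^2}{2\eta'}
=-a-\frac{\tr D^2}{4\eta'} .
\]
Thus $\E\,Q(D)^N\le2^{3/2}e^{-aN}$, and all distant pairs together contribute at most $CNe^{-aN}$.

\medskip\noindent{\sl b) The remaining pairs.} Here $\rho-|x\cdot x'|/N\le32C_0^2\eta'^2$. So $x'$ is within Hamming distance $64C_0^2\eta'^2N$ of $x$ or, in model II, of $-x$. Since $\Ent(64C_0^2\eta'^2)=O(w^2\log(1/w))$, we may take $w$ so small that each $x$ has at most $2e^{0.01aN}$ such partners. These pairs contribute at most
\[
2e^{0.01aN}e^{-0.56aN}\,\E\cW\le(\E\cW)^2 ,
\]
where we have used (\ref{first}).

\medskip
Altogether $\E\cW^2\le N^C(\E\cW)^2$. By the Paley--Zygmund inequality, $\cW\ge\E\cW/2$ with probability at least $N^{-C}$. On this event the number of states with $W(x)>0$ is at least $e^{0.56aN}\cW\ge e^{0.05aN}$. By (\ref{good}) it follows that $\Xi_t\ge e^{0.05aN}$, whatever the value of $\epsilon$.

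\subsection*{Back to the original couplings}

The concentration bound of Lemma \ref{compare} now implies $\E\log\Xi_t\ge0.05aN-o(N)$. The comparison transfers this bound to $t=1$, and concentration then gives $\Xi_1\ge e^{0.04aN}$ w.o.p.

A state with more than $\epsilon N$ sites at which $\sigma_i(F_i^1+S)-\kappa\le-\epsilon$ contributes at most $e^{-N}$ to $\Xi_1$. Any state contributes at most $1$. So at least $\Xi_1-1$ states have no more than $\epsilon N$ such sites.

Finally $\max_i|\bar J_{ii}|\le\epsilon$ w.o.p., and then $\widetilde Z_{\kappa,2\epsilon}\ge\Xi_1-1$. Neither $a$ nor $\kappa$ depends on $\epsilon$. This proves Proposition \ref{many}, with $A_0=0.03\lim_Na$. \qed

\section{A Gaussian lemma}

To pass from almost stable states to stable ones, we need to know that a large family of states survives a number of new random constraints. Estimates of this kind were proved by Talagrand (1999) for a half space and by Nakajima \& Sun (2022) for an interval. For an interval, their estimate reaches failure probabilities $e^{-\sqrt N/C}$. To treat all prescriptions at once we need $e^{-N/C}$.

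The next lemma gives this, for an arbitrary target set. Its proof adapts the martingale proof of hypercontractivity of Neveu (1976).

\begin{lemma}\label{hit}
Let $0<\theta<1/2$, and let $\cS$ be a finite set of unit vectors in $\mathbb R^n$. Suppose that for each $y\in\cS$ at most $L$ vectors $y'\in\cS$ satisfy $|y\cdot y'|>1-2\theta$. Let $G$ be an $m\times n$ matrix of independent standard Gaussians, and let $K\subset\mathbb R^m$ be a Borel set of standard Gaussian measure $\gamma_m(K)>0$. Then, for every $q\ge L/(\theta|\cS|)$,
\begin{equation}
\Prob\big(\#\{y\in\cS:Gy\in K\}<q|\cS|\big)\le\frac{q^{\theta/2}}{\gamma_m(K)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $G=B_1$, where the entries of $B_t$ are independent Brownian motions. Let $\lambda=\theta/2$ and $\nu=1/\lambda$. Let $f(t,z)$ be the probability that a Brownian motion in $\mathbb R^m$, which is at $z$ at time $t$, lies in $K$ at time $1$. We put
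\[
M_t=\frac1{|\cS|}\sum_{y\in\cS}f(t,B_ty)^\nu .
\]
This process is positive and continuous on $[0,1)$, and $M_0=\gamma_m(K)^\nu$. As $t\to1$ it tends almost surely to the fraction of vectors with $Gy\in K$, by martingale convergence for each $f(t,B_ty)$.

If $M_0\le q$ the asserted bound is trivial. Otherwise let $\tau$ be the first time $t<1$ at which $M_t=q$, with $\tau=1$ if there is none.

Let $\langle\cdot\rangle$ be the average over independent $y,y'$ with weights $f(t,B_ty)^\nu/(|\cS|M_t)$. Put $v=\nabla\log f(t,B_ty)$, and define $v'$ in the same way for $y'$. Since $f$ solves the backward heat equation, It\^o's formula gives
\[
\frac{dM_t}{M_t}=\nu\,\langle v\cdot dB_t\,y\rangle+\frac{\nu(\nu-1)}2\langle|v|^2\rangle\,dt .
\]
The quadratic variation of the first term is $\nu^2\langle(y\cdot y')(v\cdot v')\rangle\,dt$.

Before $\tau$ each weight is at most $1/(q|\cS|)\le\theta/L$. Hence for every $y$ the average of $|y\cdot y'|$ over $y'$ is at most $1-2\theta+\theta=1-\theta$. Using $2|v\cdot v'|\le|v|^2+|v'|^2$, we obtain
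\[
\langle(y\cdot y')(v\cdot v')\rangle\le(1-\theta)\langle|v|^2\rangle .
\]
Before $\tau$ the drift of $M_t^{-\lambda}$ is therefore at most
\[
\frac{\lambda\nu^2}2\,\big[(1+\lambda)(1-\theta)-(1-\lambda)\big]\,\langle|v|^2\rangle\,M_t^{-\lambda}\le0 .
\]

The stopped process $M_{t\wedge\tau}^{-\lambda}$ is bounded, so it is a supermartingale. It follows that $q^{-\lambda}\,\Prob(\tau<1)\le M_0^{-\lambda}=1/\gamma_m(K)$. If the final fraction is less than $q$, then $\tau<1$.
\end{proof}

\section{Immunisation and tolerance}

We now prove Theorem \ref{transfer}. The plan is to write the prescription into an almost stable state, and to enclose the prescribed and the unstable antibodies in a small set $U$ which is stable on average. Exponentially many states lead to the same $U$, with the same values on $U$. Lemma \ref{hit} then selects among them those in which every antibody of $U$ is stable.

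We may assume $\epsilon\le A/2$. Choose positive $\rho_0\le1/4$ and $\theta\le1/8$ with
\[
\Ent(2\rho_0)\le A/2,\qquad \Ent(4\theta)\le A/4 .
\]
We call a state {\sl dense} if $|x|^2\ge\rho_0N$. We shall use two properties of the couplings.

\begin{itemize}
\item[a)] W.o.p.\ $\|J\|\le3$, and hence $|h(x)|\le(3+|S|)\sqrt N$ for all $x$.

Indeed $J$ is a combination of a symmetric and an antisymmetric Gaussian Wigner matrix, with coefficients $\sqrt{(1\pm\eta)/2}$. The coefficients add up to at most $\sqrt2$, and w.o.p.\ each matrix has norm less than $2.1$.

\item[b)] For every $\gamma>0$ there is $\delta(\gamma)\in(0,1]$ such that w.o.p.\ every dense $x$ has at most $\gamma N$ sites with $|s_i(x)|\le\delta(\gamma)$.

Indeed the covariance of $h(x)$ is at least $(\rho_0-2/N)I$. The probability that $|s_i(x)|\le\delta$ on $j$ given sites is thus at most $(2\delta/\sqrt{\pi\rho_0})^{j}$. There are at most $4^N$ choices of the state and the sites.
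\end{itemize}

Put $\delta_1=\delta(\rho_0/4)$ and $m=\lfloor\mu N\rfloor$. The small constants $\mu$, $\gamma$, $\alpha$ will be chosen in this order, with $\alpha\le\gamma\le\mu\le\rho_0/12$. We set $\delta=\delta(\gamma)$ and $\epsilon_0=\min(\gamma,\delta)$, and we abbreviate $\widetilde Z=\widetilde Z_{\kappa,\epsilon_0}$.

Consider a set $U$ of $m$ sites, a nonzero vector $z\in X^U$ and an integer $n$ with $\rho_0N\le n\le N$. Let $\cS(U,z,n)$ be the family of states $y$ such that
\begin{equation}\label{family}
y_U=z,\quad |y|^2=n,\quad s_i(y)>0\ \hbox{ for }i\notin U,\quad
z\cdot h_U(y)\ge\kappa|z|^2+\frac{\delta_1m}2 .
\end{equation}
The number of triples $(U,z,n)$ is at most
\begin{equation}\label{triples}
Ne^{N(\Ent(\mu)+\mu)} .
\end{equation}

\subsection*{Every prescription has a large family}

Assume a), assume b) for the two values $\gamma$ and $\rho_0/4$, and suppose that $\widetilde Z\ge e^{AN}$. At least half of the almost stable states have $|x|^2\ge2\rho_0N$. Let $x$ be one of them.

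Fix a prescription $\cP$ of size at most $\alpha N$, and let $y$ be obtained from $x$ by imposing $\cP$. Then $y$ is dense and $|h(y)-h(x)|^2\le36\alpha N$.

Let $U_0$ consist of the prescribed sites and the sites with $s_i(y)\le0$. A site of $U_0$ which is not prescribed has either $s_i(x)\le\delta$ or $|h_i(y)-h_i(x)|>\delta$. Therefore, for small $\alpha$,
\[
|U_0|\le(\alpha+\epsilon_0+\gamma+36\alpha/\delta^2)N\le3\gamma N .
\]

Outside $U_0$ at least $(\rho_0-\rho_0/4-3\gamma)N\ge m$ sites have $y_i\ne0$ and $s_i(y)>\delta_1$. We add some of them to $U_0$, so as to obtain a set $U$ of $m$ sites. By the Cauchy--Schwarz inequality on $U_0$,
\[
\sum_{i\in U}\big(y_ih_i(y)-\kappa y_i^2\big)
\ge\delta_1(m-3\gamma N)-(3+|S|)\sqrt{3\gamma}\,N-3\kappa\gamma N .
\]
This is at least $\delta_1m/2$ if $\gamma$ is small compared with $\mu^2$. So $y$ belongs to one of the families (\ref{family}), and all members of that family agree with $\cP$.

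The map $x\mapsto y$ is at most $2^{\alpha N}$ to one. By (\ref{triples}), if $\mu$ and $\alpha$ are small compared with $\epsilon$, some family that agrees with $\cP$ satisfies
\begin{equation}\label{large}
|\cS(U,z,n)|\ge e^{-\epsilon N/2}\,\widetilde Z\ge e^{3AN/4}.
\end{equation}

\subsection*{Every large family contains many stable states}

Now fix a triple in advance, write $\cS=\cS(U,z,n)$, and let $B$ be the complement of $U$. The family $\cS$ is determined by
\begin{equation}\label{known}
J_{UU},\qquad J_{BB},\qquad J_{BU}\,z,\qquad z^TJ_{UB}.
\end{equation}

Let $\Pi=I-zz^T/|z|^2$. For $j\in B$, the covariances of the column $J_{Uj}$ with $(J_{BU}z)_j$ and with $(z^TJ_{UB})_j$ are $\eta z/N$ and $z/N$. Both are annihilated by $\Pi$, and the other covariances with (\ref{known}) vanish. Hence we may write
\[
\Pi J_{UB}=\Pi G/\sqrt N,
\]
where $G$ is a matrix of standard Gaussians independent of (\ref{known}).

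We condition on (\ref{known}), and we suppose that $|\cS|\ge e^{3AN/4}$ and $\|J_{UU}\|\le3$. Put $r^2=(n-|z|^2)/N\in[\rho_0/2,1]$. The vectors $\hat y=y_B/(r\sqrt N)$, for $y\in\cS$, are distinct unit vectors, and
\[
\Pi h_U(y)=\Pi(g_0+rG\hat y),\qquad g_0=J_{UU}z+S\one .
\]

Let $g_1\in\mathbb R^U$ have entries $-(\kappa+1)$ where $z_i=0$, and $0$ elsewhere. Then $\Pi g_1=g_1$. Our target is the cube
\[
K=\{g\in\mathbb R^U:\ \|g_0+rg-g_1\|_\infty<\delta_1/4\}.
\]
The entries of $z$ are $0$ or $\pm1$, so $\Pi$ at most doubles the maximum norm. If $y\in\cS$ and $G\hat y\in K$, we therefore have
\[
h_U(y)=\varphi z+g_1+g_2,\qquad\|g_2\|_\infty<\frac{\delta_1}2,\qquad
\varphi=\frac{z\cdot h_U(y)}{|z|^2}\ge\kappa+\frac{\delta_1}2 .
\]
This gives $\sigma_ih_i(y)>\kappa$ at every site of $U$, whether or not $z_i$ vanishes. By (\ref{family}), $y$ is then $\kappa$-stable.

The centre of $K$ has norm at most $(4+|S|+\kappa)\sqrt m/r$, and its half side is at least $\delta_1/4$. Translating a symmetric set by a vector $v$ multiplies its Gaussian measure by at least $e^{-|v|^2/2}$. Hence $\gamma_m(K)\ge e^{-C_1m}$, where $C_1$ does not depend on $\mu$.

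If $|\hat y\cdot\hat y'|>1-2\theta$, then $y'_B$ is within Hamming distance $4\theta N$ of $y_B$ or, in model II, of $-y_B$. We may thus apply Lemma \ref{hit} with $L=2e^{AN/4}$ and $q=e^{-\epsilon N/2}$. Its hypothesis holds, because $q\ge e^{-AN/4}$ while $L/(\theta|\cS|)\le2e^{-AN/2}/\theta$. The conditional probability that less than a fraction $e^{-\epsilon N/2}$ of $\cS$ is $\kappa$-stable is therefore at most
\[
\exp(-\theta\epsilon N/4+C_1\mu N).
\]

We choose $\mu$ so small that $\Ent(\mu)+(1+C_1)\mu\le\theta\epsilon/8$, and we sum over the triples using (\ref{triples}). We find that w.o.p., in every family of size at least $e^{3AN/4}$, at least a fraction $e^{-\epsilon N/2}$ of the members is $\kappa$-stable. Together with (\ref{large}) this proves Theorem \ref{transfer}. \qed

\section{Recall}

We can now complete the proof of Theorem \ref{main}.

Take $\kappa$ and $A_0$ from Proposition \ref{many}. Apply Theorem \ref{transfer} with exponent $A_0$ and $\epsilon=A_0/2$, and then apply the proposition with the resulting $\epsilon_0$. This gives part a), with $A=A_0/2$.

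Part c) follows from Theorem \ref{transfer} with margin $0$, because part a) gives $\widetilde Z_{0,\epsilon_0}\ge Z\ge e^{AN}$ w.o.p.

It remains to show that a stored state is recovered after a perturbation. Let $\Delta\in\{0,\pm2b\}^N$ have $d$ nonzero entries, with $1\le d\le\beta N$. Let $\omega\in\{0,\pm1\}^N$ have $j=\lceil d/2\rceil$ nonzero entries. The Gaussian variable $\omega\cdot J\Delta$ has variance at most $8jd/N$, so
\[
\Prob(\omega\cdot J\Delta\ge\kappa j)\le e^{-\kappa^2N/32}.
\]
There are at most $e^{2N(\Ent(\beta)+\beta)}$ pairs $(\Delta,\omega)$. Hence for small $\beta$, w.o.p., each such $\Delta$ has fewer than $d/2$ sites with $|(J\Delta)_i|\ge\kappa$.

If $x$ is $\kappa$-stable, these are the only sites at which the update of the state $x+\Delta$ can differ from $x$. The distance from $x$ is therefore at least halved at every step, which is part b). \qed

\section{Conclusions}

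A fully connected network with random couplings can hold any combination of immunity and tolerance on a finite fraction of its repertoire, with no adjustment of the couplings. The states that do so are exponentially many and have extensive basins of attraction. The proof does not use an energy function, so exact symmetry is unnecessary: any positive correlation between $J_{ik}$ and $J_{ki}$ is enough.

Several questions remain open. We have determined the order of the capacity but not its coefficient, and the value of $\alpha$ produced by the proof is small. We have also used the Gaussian form of the couplings in an essential way.

Finally, our results concern the existence of the memory states, and they do not show that exposure to an antigen drives the network to one of them. In the SK model, states with a positive margin are hard to find for low degree algorithms (Huang \& Sellke 2025). It would be interesting to know how much of the capacity a natural learning dynamics can use.

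\section*{References}

\bbi Addario-Berry L., Devroye L., Lugosi G. \& Oliveira R. I. (2019), J. Math. Phys. 60, 043301.

\bbi Boucheron S., Lugosi G. \& Massart P. (2013), {\sl Concentration Inequalities}, Oxford University Press.

\bbi Bray A. J. \& Moore M. A. (1980), J. Phys. C 13, L469.

\bbi Dandi Y., Gamarnik D. \& Zdeborov\'a L. (2023), arXiv:2305.03591.

\bbi De Dominicis C., Gabay M., Garel T. \& Orland H. (1980), J. Physique 41, 923.

\bbi Gordon Y. (1985), Israel J. Math. 50, 265.

\bbi Gutfreund H., Reger J. D. \& Young A. P. (1988), J. Phys. A 21, 2775.

\bbi Hopfield J. J. (1982), Proc. Natl. Acad. Sci. USA 79, 2554.

\bbi Huang B. \& Sellke M. (2025), arXiv:2501.06427.

\bbi Jerne N. K. (1974), Ann. Immunol. (Inst. Pasteur) 125C, 373.

\bbi McKenna B. \& Wu Q. (2026), arXiv:2611.08374.

\bbi Minzer D., Sah A. \& Sawhney M. (2023), arXiv:2305.03543.

\bbi Nakajima S. \& Sun N. (2022), arXiv:2204.03469.

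\bbi Neveu J. (1976), Ann. Inst. H. Poincar\'e B 12, 105.

\bbi Parisi G. (1990), Proc. Natl. Acad. Sci. USA 87, 429.

\bbi Parisi G. (1995), {\sl An introduction to the immune network}, talk at the EPS meeting, Florence 1993, arXiv preprint.

\bbi Slepian D. (1962), Bell System Tech. J. 41, 463.

\bbi Talagrand M. (1999), Random Structures Algorithms 14, 199.

\bbi Tanaka F. \& Edwards S. F. (1980), J. Phys. F 10, 2769.

\bbi Thouless D. J., Anderson P. W. \& Palmer R. G. (1977), Phil. Mag. 35, 593.

\end{document}
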